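\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Msun}{\mathrm{M}_\odot}
\newcommand{\To}{T_{\mathrm{obs}}}

\begin{document}

\title{Economized post-Newtonian models with guaranteed accuracy for inspiralling stellar-mass binary black holes in space-based GW detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stellar-mass binary black holes (SBBHs) spend years in the band of space-based gravitational wave (GW) detectors, so their analysis calls for waveforms that are both simple and accurate.
Simulations have found that post-Newtonian (PN) models truncated at 1.5PN or 2PN order serve about 90\% of detectable SBBHs, while those merging during the mission need up to 3PN.
We show that the 1.5PN functional form also covers the remaining sources when its coefficients are fixed by interpolation instead of truncation.
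Our results hold for circular, aligned-spin binaries with total mass up to $200\,\Msun$, mass ratio at least $0.1$, any spin magnitudes and any time to coalescence.
With the standard sensitivity curves of LISA, Taiji or their network, we prove that this model has a match above $0.995$ with the 3.5PN waveform for every such source.
If the band is divided into at most six segments, the phase error stays below $3.5\times10^{-3}$~rad, and the two waveforms are indistinguishable up to a signal-to-noise ratio of 290 for any noise curve and response.
The 1PN and 0PN forms reach a match above $0.997$ for all sources more than 7 and 50 years from merger, respectively.
We also bound the effect of these models on Bayesian inference.
\end{abstract}

\maketitle

\section{Introduction}
Most gravitational wave (GW) events observed since GW150914~\cite{GW150914} come from stellar-mass binary black holes (SBBHs).
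Years before they merge, these binaries radiate in the band of the space-based detectors LISA and Taiji~\cite{LISA,Taiji}, and some of them can later be followed from the ground~\cite{Sesana}.
A space-based detector records up to millions of cycles of each signal.
The phase must therefore be modeled precisely, and the model must be evaluated at very many points.
It is natural to ask how few terms of the post-Newtonian (PN) series such a model needs.

This question has so far been answered by simulation.
In Ref.~\cite{Mangiagli}, Mangiagli \textit{et al}.\ found that models of order 2PN or lower suffice for about 90\% of the SBBHs detectable by LISA.
For a match of $0.994$, they needed 3PN for binaries merging at the end of a four-year mission.
The 1PN and 0PN models became adequate only about 100 and 150 years before merger.
In Ref.~\cite{Wu}, Wu \textit{et al}.\ studied LISA, Taiji and their network with a 3.5PN aligned-spin reference.
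Among sources with a LISA signal-to-noise ratio (SNR) above 1, their 1.5PN model with spin-orbit coupling was indistinguishable from the reference in 90.6\% of cases for LISA and 87.5\% for the network.
Their 0PN model never met this requirement, and they proposed a modified 0PN model as future work.
In Ref.~\cite{Xuan}, Xuan \textit{et al}.\ compared 2PN and 3PN waveforms numerically for eccentric SBBHs.
None of these studies gives a guarantee over a whole parameter range.

It is well known that omitted PN terms can be partly absorbed by the lower-order ones.
This causes systematic biases~\cite{CV}, limits the number of measurable phase parameters~\cite{Ohme}, and produces strong degeneracies for SBBHs in LISA~\cite{Toubiana}.
For nearly monochromatic binaries, Ref.~\cite{Seto} examined how many Taylor terms of the frequency are needed.
In numerical analysis, deliberately absorbing the high-order terms of a series into its low-order terms is Lanczos's economization~\cite{Lanczos}.
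Chebyshev expansions have been applied in this spirit to the GW flux~\cite{Porter} and to the eccentricity series of the phase~\cite{Moore}, and piecewise phase interpolation is standard in multibanding~\cite{Multiband}.

We apply economization directly to the PN phase.
The resulting models contain only the powers of frequency present at 0PN, 1PN or 1.5PN order.
Their coefficients are explicit functions of the true source parameters, so no fit or bias correction is needed.
Our contribution is an error bound sharp enough to certify these models for every source in the range considered, including the merging ones.
The required form drops from 3PN to 1.5PN, and a pass rate estimated from a sample is replaced by a guarantee for each source.
All our numbers are evaluations of closed-form expressions.

Section~\ref{sec:signal} defines the reference waveform, the sources and the new models, and Sec.~\ref{sec:det} describes the detector noise.
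Section~\ref{sec:method} gives the accuracy requirements and the error estimates.
Section~\ref{sec:results} proves the main results and compares them with earlier work, and Sec.~\ref{sec:concl} concludes.
We set $G=c=1$, use detector-frame masses, and take $\Msun=4.92549\times10^{-6}$~s and $1\,\mathrm{yr}=3.15576\times10^7$~s.

\section{GW Signal}\label{sec:signal}
\subsection{Post-Newtonian models}
Let $m_1\ge m_2$ be the masses and $\chi_1,\chi_2\in[-1,1]$ the aligned spins.
We write $M=m_1+m_2$, $q=m_2/m_1$, $\nu=m_1m_2/M^2$, $\delta=\sqrt{1-4\nu}$ and
\begin{equation}
\chi_{s,a}=\frac{\chi_1\pm\chi_2}{2},\qquad
\chi_\pm=\frac{m_1\chi_1\pm m_2\chi_2}{M}.
\end{equation}
Then $|\chi_s|+|\chi_a|\le1$ and $|\chi_\pm|\le1$.
In the stationary phase approximation, the dominant harmonic in detector channel $k$ is
\begin{equation}\label{eq:h}
\tilde h_{e,k}(f)=R_k(f)\,\mathcal A f^{-7/6}e^{i\Psi(f)},\qquad f_0\le f\le f_1 .
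\end{equation}
The factor $R_k$ contains the antenna pattern, the Doppler modulation and the time-delay interferometry response.
To isolate the effect of the phase, we give all models the same $\mathcal A$ and $R_k$.

As in Ref.~\cite{Wu}, the 3.5PN waveform with spins plays the role of the exact signal $h_e$.
We use its frequency-domain (TaylorF2) form.
With $v=(\pi Mf)^{1/3}$ and $N=3/(128\nu)$,
\begin{align}
\Psi={}&2\pi ft_c-\phi_c+N\Big[v^{-5}+\varphi_2v^{-3}+\varphi_3v^{-2}+\varphi_4v^{-1}\nonumber\\
&+3\varphi_5\ln v+\Big(\varphi_6-\tfrac{6848}{21}\ln4v\Big)v+\varphi_7v^2\Big],\label{eq:Psi}
\end{align}
where constants are absorbed in $\phi_c$.
The coefficients are~\cite{Khan,Mishra,Cho}
\begin{equation}\label{eq:coef}
\begin{aligned}
\varphi_2&=\tfrac{3715}{756}+\tfrac{55}{9}\nu,\\
\varphi_3&=-16\pi+\big(\tfrac{113}{3}-\tfrac{76}{3}\nu\big)\chi_s+\tfrac{113}{3}\delta\chi_a,\\
\varphi_4&=\varphi_4^0-50\chi_+^2-\tfrac58\chi_-^2,\\
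\varphi_5&=\varphi_5^0-\alpha_5\chi_s-\beta_5\delta\chi_a,\\
\varphi_6&=\varphi_6^0+\alpha_6\chi_s+\beta_6\delta\chi_a+Q_6,\\
\varphi_7&=\varphi_7^0-\alpha_7\chi_s-\beta_7\delta\chi_a+Q_7.
\end{aligned}
\end{equation}
Rounded to the precision that we need,
\begin{equation}\label{eq:poly}
\begin{aligned}
\varphi_4^0&=30.103+53.859\nu+42.847\nu^2,\\
\varphi_5^0&=160.591-22.689\nu,\\
\varphi_6^0&=173.81-3308.32\nu+44.01\nu^2-98.63\nu^3,\\
\varphi_7^0&=953.51+786.47\nu-307.70\nu^2,\\
\alpha_5&=323.186-299.506\nu-37.778\nu^2,\\
\beta_5&=323.186+15.556\nu,\\
\alpha_6&=2377.14-1633.63\nu,\qquad \beta_6=2377.14,\\
\alpha_7&=8250.8-13866.1\nu+344.6\nu^2-148.5\nu^3,\\
\beta_7&=8250.8-4432.0\nu+41.4\nu^2 .
\end{aligned}
\end{equation}

The terms $Q_6$ and $Q_7$ are nonlinear in the spins.
The quadratic form $Q_6$ and the cubic part of $Q_7$ are given in Eq.~(6) of Ref.~\cite{Mishra}.
Their coefficients are bounded in magnitude by those of $263(|\chi_s|+|\chi_a|)^2$ and $608(|\chi_s|+|\chi_a|)^3$, respectively.
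The quadratic part of $Q_7$ is $-400\pi\chi_+^2-\frac{15}{2}\pi\chi_-^2$.
This is the TaylorT2 term of Ref.~\cite{Cho} for black holes, multiplied by the conversion factor 8 that applies at this order.
Hence
\begin{equation}\label{eq:Q}
|Q_6|\le263,\qquad |Q_7|\le1890 .
\end{equation}

\subsection{Source parameters}
We consider all sources in the domain
\begin{equation}\label{eq:domain}
\mathcal D:\quad m_2\ge1.4\,\Msun,\quad M\le200\,\Msun,\quad q\ge0.1,
\end{equation}
with any spins in $[-1,1]$.
This contains the range of the mismatch survey in Ref.~\cite{Wu}.
In $\mathcal D$ we have $10/121\le\nu\le1/4$, and Eqs.~(\ref{eq:coef})--(\ref{eq:Q}) give
\begin{equation}\label{eq:ranges}
\begin{gathered}
5.419\le\varphi_2\le6.442,\qquad -85.9\le\varphi_3\le-14.6,\\
-15.8\le\varphi_4\le46.3,\qquad 154.9\le\varphi_5^0\le158.8,\\
-653\le\varphi_6^0\le-99,\qquad 1016\le\varphi_7^0\le1131,\\
245\le\alpha_5\le298.2,\qquad \delta\beta_5\le\alpha_5,\\
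|\varphi_5|\le457,\qquad|\varphi_6|\le3300,\qquad|\varphi_7|\le11300 .
\end{gathered}
\end{equation}
Here we used $\delta\le1-2\nu$.

Following Ref.~\cite{Wu}, the time to coalescence $\tau$ at the start of the observation is defined by the Newtonian relation
\begin{equation}\label{eq:tau}
v_0^8=\frac{5M}{256\nu\tau},\qquad v_0=(\pi Mf_0)^{1/3}.
\end{equation}
We allow any $\tau$ for which $f_0<1$~Hz, and take $\To=4$~yr.
The upper frequency $f_1$ is obtained from the same relation with $\tau-\To$ in place of $\tau$.
It is set to 1~Hz if the result is larger or if $\tau\le\To$.

It is convenient to use the variable
\begin{equation}
x=\ln(v/v_0)=\tfrac13\ln(f/f_0),\qquad 0\le x\le X .
\end{equation}
For $\tau>\To$, the length of the band obeys
\begin{equation}\label{eq:X}
X\le\ell(\tau)\equiv-\tfrac18\ln(1-\To/\tau).
\end{equation}
In particular, $X<0.3$ for $\tau\ge4.4$~yr.
Since $11.2\,\Msun\le M/\nu\le2420\,\Msun$, everywhere in the band we have
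\begin{equation}\label{eq:v}
\begin{gathered}
0.0172\,\min\{1,(4.4\,\mathrm{yr}/\tau)^{1/8}\}\le v\le0.146,\\
v\le0.036\quad\text{if }\tau\ge7\ \mathrm{yr}.
\end{gathered}
\end{equation}

\subsection{Economized models}\label{sec:models}
A low-order PN phase, including its $t_c$ and $\phi_c$ terms, has the form
\begin{equation}\label{eq:model}
\Psi_m=\sum_{a\in A_n}c_a\,(f/f_0)^{a/3}=\sum_{a\in A_n}c_ae^{ax},
\end{equation}
with the $n$ exponents $A_n$ listed in Table~\ref{tab:models}.
Truncation copies the $c_a$ from Eq.~(\ref{eq:Psi}).
We instead fix them on a segment $0\le x\le\ell$ by the $n$ linear conditions
\begin{equation}\label{eq:interp}
\Psi_m(x_j)=\Psi(x_j),\qquad j=1,\dots,n .
\end{equation}
The $x_j$ are Chebyshev nodes in the variable $u=e^{-dx}$,
\begin{equation}\label{eq:nodes}
u_j=\frac{1+e^{-d\ell}}2+\frac{1-e^{-d\ell}}2\cos\frac{(2j-1)\pi}{2n},
\end{equation}
with $d$ from Table~\ref{tab:models}.
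A segment that starts elsewhere is treated by shifting $x$.

\begin{table}[t]
\caption{The economized models. The numbers $\gamma$ and $\mu_k$ are used in Lemma~\ref{lem:upper}.}\label{tab:models}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Model&$n$&$A_n$&$d$&$\gamma$&$\mu_0,\dots,\mu_n$\\ \hline
E0PN&3&$-5,0,3$&3&$-\frac12$&$-5,-2,1,4$\\[2pt]
E1PN&4&$-5,-3,0,3$&2&$-1$&$-5,-3,-1,1,3$\\[2pt]
E1.5PN&5&$-5,-3,-2,0,3$&2&$-\frac76$&$2k-\frac{37}{6}$
\end{tabular}
\end{ruledtabular}
\end{table}

We use four models.
\begin{enumerate}
\item E0PN has one segment, with $\ell=X$.
\item E1PN has one segment, with $\ell=X$.
\item E1.5PN has one segment, with $\ell=\min(X,\ln2)$. The waveform is set to zero above $f=8f_0$.
\item Segmented E1.5PN covers the whole band with $\lceil X/0.3\rceil$ equal segments.
\end{enumerate}
The last two models coincide if $X\le0.3$.
If $X>0.3$, then $\tau<4.4$~yr and Eq.~(\ref{eq:tau}) gives $f_0>8$~mHz.
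Thus $X<1.61$, and at most six segments are ever needed.

Per frequency sample, each phase takes the same operations as the truncated phase of the same order.
The higher PN coefficients enter only through $n$ evaluations of Eq.~(\ref{eq:Psi}) and one $n\times n$ linear system per segment.

\section{Detectors and noise}\label{sec:det}
Most of our results hold for any stationary noise and any response.
A specific detector is needed only to bound the signal that E1.5PN discards and to weight its phase error.
For this purpose we use the standard analytic sensitivity curve~\cite{Robson}, which already includes the averaged response.
It can be written as
\begin{equation}\label{eq:Sn}
S_n(f)=\frac{10P_0}{3L^2}\,J(f)\left(1+\frac{0.6f^2}{f_*^2}\right),\qquad f_*=\frac1{2\pi L},
\end{equation}
with
\begin{align}
J&=1+\Big(\frac{2\,\mathrm{mHz}}f\Big)^4+\frac{4P_{\rm acc}}{(2\pi f)^4P_0},\\
P_{\rm acc}&=P_1\Big[1+\Big(\frac{0.4\,\mathrm{mHz}}f\Big)^2\Big]\Big[1+\Big(\frac f{8\,\mathrm{mHz}}\Big)^4\Big].
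\end{align}
We adopt the instrument parameters of Ref.~\cite{Wu}.
Both missions have $\sqrt{P_1}=3\times10^{-15}\,\mathrm{m\,s^{-2}Hz^{-1/2}}$.
LISA has $L=2.5\times10^9$~m and $\sqrt{P_0}=15\,\mathrm{pm\,Hz^{-1/2}}$, and Taiji has $L=3\times10^9$~m and $\sqrt{P_0}=8\,\mathrm{pm\,Hz^{-1/2}}$.

The curve is used only above 8~mHz, where we neglect the Galactic foreground.
The function $J$ is decreasing, so in that range
\begin{equation}\label{eq:J}
1\le J\le J_{\max}=\begin{cases}1.055&\text{(LISA)},\\1.181&\text{(Taiji)}.\end{cases}
\end{equation}

\section{Methodology}\label{sec:method}
\subsection{Mismatch and accuracy requirements}
The inner product is $\langle a|b\rangle=4\,\mathrm{Re}\sum_k\int\tilde a_k^*\tilde b_k\,\mathrm df/S_{n,k}$, summed over independent channels and detectors.
The SNR is $\rho=\langle h_e|h_e\rangle^{1/2}$.
The match $F$ is the normalized overlap of $h_e$ with a model $h_m$, maximized over time and phase shifts, and the mismatch is $\mathcal{MM}=1-F$.
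With $\delta h=h_m-h_e$, the two requirements used in Ref.~\cite{Wu} are
\begin{equation}\label{eq:req}
\mathcal{MM}<1/\rho^2,\qquad\langle\delta h|\delta h\rangle<1 .
\end{equation}
The second is the indistinguishability criterion of Ref.~\cite{Lindblom}.

Both are controlled by the relative error
\begin{equation}
\epsilon=\langle\delta h|\delta h\rangle^{1/2}/\rho .
\end{equation}
If $\epsilon<1$, the overlap is positive, and the distance from $h_e$ to the line spanned by $h_m$ is at most $\epsilon\rho$.
Therefore
\begin{equation}\label{eq:F}
F\ge\sqrt{1-\epsilon^2},\qquad\mathcal{MM}\le\epsilon^2,
\end{equation}
and $\rho\epsilon<1$ implies both requirements in Eq.~(\ref{eq:req}).

Let $w(x)\,\mathrm dx$ be the fraction of $\rho^2$ accumulated in $\mathrm dx$, and let $r=\Psi-\Psi_m$.
Suppose that the model is kept on $[0,\ell]$ and set to zero beyond it.
From $|e^{ir}-1|\le|r|$,
\begin{equation}\label{eq:eps}
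\epsilon^2\le\int_0^\ell w\,r^2\,\mathrm dx+\int_\ell^Xw\,\mathrm dx .
\end{equation}
If nothing is discarded, then $\epsilon\le\sup|r|$ for every $w$.

\subsection{Interpolation error}
Let $a_1<\dots<a_n$ be real exponents, and define
\begin{equation}
P(b)=\prod_{i}(b-a_i),\qquad\mathcal L=P(\mathrm d/\mathrm dx).
\end{equation}
The operator $\mathcal L$ annihilates every combination of the $e^{a_ix}$.
The next lemma rests on P\'olya's generalized mean-value theorem~\cite{Polya}; see Ref.~\cite{Yarotsky} for other error estimates for exponential interpolation.
Our choice of comparison function gives the same constant $1/n!$ as in polynomial interpolation, on an interval of any length.

\begin{lemma}\label{lem:upper}
Put $\gamma=\sum_ia_i/(n+1)$ and $\mu_k=\gamma+d(k-n/2)$ with $d>0$, and suppose that
\begin{equation}\label{eq:interlace}
\mu_0\le a_1\le\mu_1\le\dots\le a_n\le\mu_n .
\end{equation}
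Let $g$ be smooth on an interval $I$, and let $x_1,\dots,x_n$ be distinct points of $I$ with mean $\bar x$.
A unique combination $g_m$ of the $e^{a_ix}$ agrees with $g$ at these points.
For all $x\in I$,
\begin{equation}\label{eq:pointwise}
|g(x)-g_m(x)|\le\frac{|H(x)|}{n!}\,\sup_I|\mathcal Lg| ,
\end{equation}
where
\begin{equation}
H(x)=e^{\gamma(x-\bar x)}\prod_{j}\frac2d\sinh\frac{d(x-x_j)}2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $y'-ay=e^{ax}(e^{-ax}y)'$, Rolle's theorem shows that each factor of $\mathcal L$ removes at most one zero.
A nonzero combination of $n$ exponentials therefore has at most $n-1$ zeros, which gives existence and uniqueness.
It also follows that if $y$ has $n+1$ zeros in $I$, then $\mathcal Ly$ vanishes somewhere in $I$.

Shift the origin so that $\bar x=0$.
Expanding the product gives
\begin{equation}
H=\frac1{d^n}\sum_{k=0}^n(-1)^{n-k}E_ke^{\mu_kx},\quad
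E_k=\sum_{|S|=k}e^{-d\sum_{j\in S}x_j},
\end{equation}
where $S$ runs over subsets of $\{1,\dots,n\}$.
The exponents in $E_k$ average to zero, so $E_k\ge\binom nk$ by convexity.
By Eq.~(\ref{eq:interlace}), the numbers
\begin{equation}
\omega_k=\frac{(-1)^{n-k}}{n!\,d^n}\binom nkP(\mu_k)
\end{equation}
are nonnegative.
The sums $\sum_k\omega_k$ and $\sum_k\omega_k\mu_k$ are the $n$th divided differences of $P(b)$ and $bP(b)$ at $\mu_0,\dots,\mu_n$.
They equal $1$ and $\sum_k\mu_k-\sum_ia_i=0$, respectively.
Jensen's inequality then gives
\begin{equation}
\mathcal LH\ge n!\sum_k\omega_ke^{\mu_kx}\ge n!
\end{equation}
for all real $x$.

Now fix a point $x\in I$ that is not a node, and put $\lambda=(g-g_m)(x)/H(x)$.
The function $g-g_m-\lambda H$ has $n+1$ zeros.
Hence $\lambda=\mathcal Lg(\xi)/\mathcal LH(\xi)$ for some $\xi\in I$, and Eq.~(\ref{eq:pointwise}) follows.
\end{proof}

Table~\ref{tab:models} shows that Eq.~(\ref{eq:interlace}) holds for all three sets $A_n$.
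We write $\mathcal L_n$ for the corresponding operators, and $\Lambda_n$ for the supremum of $|\mathcal L_n\Psi|$ on the segment.

For the nodes in Eq.~(\ref{eq:nodes}), put $U=1-e^{-d\ell}$.
Then
\begin{equation}\label{eq:H}
|H|=\frac2{d^n}\Big(\frac U4\Big)^ne^{(nd/2+\gamma)x+(nd/2-\gamma)\bar x}\,|T_n(\hat u)| ,
\end{equation}
where $T_n$ is the Chebyshev polynomial and $\hat u\in[-1,1]$ is the linear rescaling of $u\in[1-U,1]$.
Symmetric nodes satisfy $u_ju_{n+1-j}\ge e^{-d\ell}$, so $\bar x\le\ell/2$.
We also have $x\le\ell$, $U=2e^{-d\ell/2}\sinh(d\ell/2)$, and $nd/4+\gamma/2\le2$ in all three cases.
Consequently
\begin{equation}\label{eq:sup}
\sup|r|\le\Lambda_nC_n(\ell),\quad
C_n(\ell)=\frac{2e^{2\ell}}{n!}\left[\frac{\sinh(d\ell/2)}{2d}\right]^n .
\end{equation}

The following lower bound applies to every choice of coefficients.

\begin{lemma}\label{lem:lower}
If $|\mathcal Lg|\ge\lambda>0$ on $[0,\ell]$, then every combination $g_m$ of the $e^{a_ix}$ satisfies
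\begin{equation}\label{eq:lower}
\sup_{[0,\ell]}|g-g_m|\ge\lambda\prod_i\frac{\tanh(a_i\ell/2n)}{a_i},
\end{equation}
where the factor for $a_i=0$ is $\ell/2n$.
\end{lemma}

\begin{proof}
Put $\zeta=\ell/n$. For any smooth $y$,
\begin{equation}
y(x+\zeta)-e^{a\zeta}y(x)=\int_0^\zeta e^{a(\zeta-t)}(y'-ay)(x+t)\,\mathrm dt .
\end{equation}
Apply these difference operators for $a=a_1,\dots,a_n$ in succession to $g-g_m$, and evaluate at $x=0$.
By the right side, the result has magnitude at least $\lambda\prod_i(e^{a_i\zeta}-1)/a_i$, because $\mathcal Lg$ does not change sign.
By the left side, it has magnitude at most $\prod_i(1+e^{a_i\zeta})\sup|g-g_m|$.
\end{proof}

For a narrow band on which $\mathcal L_n\Psi\ne0$, the ratio of Eq.~(\ref{eq:sup}) to Eq.~(\ref{eq:lower}) tends to $2(n/2)^n/n!$.
This equals $1.13$, $1.33$ and $1.63$ for $n=3,4,5$.
No other choice of coefficients can then reduce the maximum phase error by much.

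\subsection{Derivatives of the phase}
The operator $\mathcal L$ maps $v^b$ to $P(b)v^b$, and $v^b\ln v$ to $[P(b)\ln v+P'(b)]v^b$.
With $B_\sigma=\varphi_6-\frac{6848}{21}(\ln4v+\sigma)$, Eq.~(\ref{eq:Psi}) gives
\begin{align}
\frac{\mathcal L_3\Psi}N={}&\frac{36\varphi_2}{v^3}+\frac{30\varphi_3}{v^2}+\frac{16\varphi_4}v-45\varphi_5\nonumber\\
&-12vB_{2/3}-14v^2\varphi_7,\label{eq:L3}\\
\frac{\mathcal L_4\Psi}N={}&\frac{30\varphi_3}{v^2}+\frac{32\varphi_4}v-135\varphi_5\nonumber\\
&-48vB_{11/12}-70v^2\varphi_7,\label{eq:L4}\\
\frac{\mathcal L_5\Psi}N={}&\frac{32\varphi_4}v-270\varphi_5-144vB_{5/4}-280v^2\varphi_7.\label{eq:L5}
\end{align}

\begin{lemma}\label{lem:Lambda}
For every source in $\mathcal D$,
\begin{equation}\label{eq:Lam5}
\Lambda_5\le\frac{3640}\nu\max\{1,(\tau/4.4\,\mathrm{yr})^{1/8}\}.
\end{equation}
If $\tau\ge7$~yr, then also
\begin{equation}\label{eq:Lam34}
\Lambda_4\le2725\,Nv_0^{-2},\qquad\Lambda_3\le232\,Nv_0^{-3}.
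\end{equation}
\end{lemma}

\begin{proof}
The part of Eq.~(\ref{eq:L5}) that is linear in the spins is
\begin{align}
&\chi_s(270\alpha_5-144v\alpha_6+280v^2\alpha_7)\nonumber\\
&+\delta\chi_a(270\beta_5-144v\beta_6+280v^2\beta_7).
\end{align}
Equation~(\ref{eq:poly}) gives $\alpha_6\ge0.288\,\alpha_7$ and $\beta_6\ge0.288\,\beta_7$.
For $v\le0.146$, the third term in each bracket is therefore smaller than the second, and the second is smaller than the first.
The brackets lie in $[0,270\alpha_5]$ and $[0,270\beta_5]$.
By Eq.~(\ref{eq:ranges}), the linear part has magnitude at most $270\times298.2=80514$.

On $0<v\le0.146$, the logarithmic term $144\cdot\frac{6848}{21}\,v(\ln4v+\frac54)$ lies between $-1238$ and $4883$.
Moreover, $-916\le\varphi_6^0+Q_6\le164$ and $-874\le\varphi_7^0+Q_7\le3021$.
Adding the terms with their signs, we obtain
\begin{align*}
-\frac{\mathcal L_5\Psi}N&\le124700+\frac{506}v+23700\,v+846000\,v^2,\\
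\frac{\mathcal L_5\Psi}N&\le43600+\frac{1482}v+132000\,v+245000\,v^2 .
\end{align*}
Both right sides are convex, and both are below $1.55\times10^5$ at $v=0.0172$ and at $v=0.146$.
For $v<0.0172$ they exceed this value by at most a factor $0.0172/v$.
Together with Eq.~(\ref{eq:v}) and $N=3/(128\nu)$, this proves Eq.~(\ref{eq:Lam5}).

For $v\le0.036$ and $0\le\sigma\le1$, Eq.~(\ref{eq:ranges}) gives
\begin{equation}\label{eq:small}
v|B_\sigma|\le142,\qquad v^2|\varphi_7|\le15 .
\end{equation}
Hence $v^2|\mathcal L_4\Psi|/N\le2577+54+91<2725$.
In $v^3\mathcal L_3\Psi/N$, the first term lies in $[195,232]$ and the second in $[-2577v,-438v]$.
The remaining terms have total magnitude at most $56v$.
Thus $100\le v^3\mathcal L_3\Psi/N\le232$.
Since $v\ge v_0$, Eq.~(\ref{eq:Lam34}) follows.
\end{proof}

\subsection{Statistical inference}\label{sec:stat}
A bound on $\epsilon$ also controls the posterior, without a Fisher approximation.
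We use a standard information inequality; Ref.~\cite{Marzouk} gives related bounds for approximate forward models.

Draw the parameters $\boldsymbol\theta$ from a proper prior, and let the data be $h_e(\boldsymbol\theta)$ plus Gaussian noise.
Let $p_e$ and $p_m$ be the posteriors computed with $h_e$ and $h_m$.
At fixed $\boldsymbol\theta$, the Kullback--Leibler divergence between the two data distributions is $\langle\delta h|\delta h\rangle/2$.
The divergence between the two joint distributions of parameters and data is therefore
\begin{equation}\label{eq:K}
K=\tfrac12\,\mathbb E\big[\rho^2\epsilon^2\big].
\end{equation}
By the chain rule, $K$ is the divergence between the evidences plus the mean divergence between the posteriors.
Both are nonnegative, so
\begin{equation}\label{eq:KL}
\mathbb E\big[D_{\rm KL}(p_e\|p_m)\big]\le K .
\end{equation}
A credible region built from $p_m$ has exactly its nominal coverage under the model's joint distribution.
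By Pinsker's inequality, its coverage under the true joint distribution differs from the nominal value by at most $\sqrt{K/2}$.

\section{Results}\label{sec:results}
\subsection{Phase error}
Our first result does not depend on the detector.

\begin{theorem}\label{thm:sup}
For every source in $\mathcal D$, the following bounds hold for $\sup|r|$ over the whole band.
They therefore hold for $\epsilon$ with any noise curve, response and network.
\begin{enumerate}
\item For E0PN and $\tau\ge50$~yr, the bound is $0.07\,(50\,\mathrm{yr}/\tau)^{21/8}$.
\item For E1PN and $\tau\ge7$~yr, it is $0.075\,(7\,\mathrm{yr}/\tau)^{15/4}$.
\item For E1.5PN and $\tau\ge4.4$~yr, it is $3.43\times10^{-3}\,(4.4\,\mathrm{yr}/\tau)^{39/8}$.
\item For segmented E1.5PN and any $\tau$, it is $3.43\times10^{-3}$.
\end{enumerate}
\end{theorem}

\begin{proof}
From Eq.~(\ref{eq:tau}),
\begin{equation}
Nv_0^{-k}=\frac3{128}\Big(\frac{256\tau}5\Big)^{k/8}(\nu^{8-k}M^k)^{-1/8}.
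\end{equation}
We have $\nu^3M=m_2q^2/(1+q)^5$ and $\nu^5M^3=m_2^3q^2/(1+q)^7$.
Each first rises and then falls with $q$.
Comparing $q=0.1$ with $q=1$ shows that both are smallest in $\mathcal D$ at $q=0.1$ and $m_2=1.4\,\Msun$.

At $\tau=50$~yr, this gives $Nv_0^{-3}\le4.81\times10^4$.
Also $\ell(\tau)=0.010423$ and $C_3\le6.03\times10^{-9}$, so $\Lambda_3C_3<0.07$.
At $\tau=7$~yr, it gives $Nv_0^{-2}\le532$.
Also $\ell(\tau)=0.10591$ and $C_4\le5.11\times10^{-8}$, so $\Lambda_4C_4<0.075$.
For $\tau\le4.4$~yr, Eq.~(\ref{eq:Lam5}) gives $\Lambda_5\le44044$.
Since $C_5(0.3)\le7.77\times10^{-8}$, we find $\Lambda_5C_5<3.43\times10^{-3}$ on every segment of length at most $0.3$.

It remains to pass to larger $\tau$.
The product $\tau\ell(\tau)$ decreases with $\tau$, and $C_n(\ell)/\ell^n$ increases with $\ell$.
Hence $C_n(\ell(\tau))$ falls at least as fast as $\tau^{-n}$.
The bounds on $\Lambda_3$, $\Lambda_4$ and $\Lambda_5$ grow as $\tau^{3/8}$, $\tau^{1/4}$ and $\tau^{1/8}$.
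This proves the first three statements.
The fourth follows from the segment bound for $\tau\le4.4$~yr and from the third statement otherwise.
\end{proof}

\subsection{Mismatch of merging SBBHs}
A merging SBBH sweeps through a wide band, but very little of its SNR is collected at the highest frequencies.
A single segment is therefore enough.

\begin{theorem}\label{thm:all}
With the sensitivity curve~(\ref{eq:Sn}) of LISA, Taiji or their network, E1.5PN satisfies
\begin{equation}
\epsilon^2<0.0099,\qquad F>0.995
\end{equation}
for every source in $\mathcal D$ and every $\tau$.
\end{theorem}

\begin{proof}
For $X\le0.3$, the last statement of Theorem~\ref{thm:sup} applies.
We therefore assume $X>0.3$, so that $\tau<4.4$~yr and $f_0>8$~mHz.
Let $\kappa$ be a constant such that
\begin{equation}\label{eq:kappa}
w(x)\le10\kappa\,e^{-10x}\quad\text{on }[0,X].
\end{equation}

\emph{Phase error.}
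For $n=5$ and $d=2$, Eqs.~(\ref{eq:pointwise}) and~(\ref{eq:H}) give
\begin{equation}
r^2\le\frac{\Lambda_5^2}{120^2}\,\frac{U^{10}}{2^{28}}\,e^{23x/3+37\bar x/3}\,T_5(\hat u)^2 .
\end{equation}
We multiply by Eq.~(\ref{eq:kappa}) and use $e^{-7x/3}\mathrm dx=u^{1/6}|\mathrm du|/2\le|\mathrm du|/2$.
Since $\int_{-1}^1T_5^2\,\mathrm d\hat u=98/99$, we have $\int T_5^2\,\mathrm du\le U/2$.
Thus
\begin{equation}\label{eq:L2}
\int_0^\ell w\,r^2\,\mathrm dx\le\frac{10\,\kappa\Lambda_5^2}{120^2\,2^{30}}\,U^{11}e^{37\bar x/3}.
\end{equation}
The product of the nodes is
\begin{equation}
e^{-10\bar x}=2\Big(\frac U4\Big)^5T_5(\coth\ell)\ge\Big(\frac{1+e^{-\ell}}2\Big)^{10},
\end{equation}
where we used $2T_5(\coth\ell)\ge\coth^5(\ell/2)$.
For $\ell\le\ln2$, this gives $e^{\bar x}\le4/3$, and also $U\le3/4$.
The right side of Eq.~(\ref{eq:L2}) is then at most $9.5\times10^{-13}\kappa\Lambda_5^2$.

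\emph{Discarded signal.}
The last term of Eq.~(\ref{eq:eps}) vanishes for $X\le\ln2$ and is at most $2^{-10}\kappa$ otherwise.
With Eq.~(\ref{eq:Lam5}), we obtain
\begin{equation}\label{eq:master}
\epsilon^2\le\kappa\left[\frac{1.259\times10^{-5}}{\nu^2}+2^{-10}\,\mathbf 1_{X>\ln2}\right].
\end{equation}

\emph{The constant $\kappa$.}
Equations~(\ref{eq:h}) and~(\ref{eq:Sn}) give
\begin{equation}
w(x)\propto\frac{10e^{-10x}}{J\,(1+ze^{-6x})},\qquad z=\frac{f_*^2}{0.6f_0^2}.
\end{equation}
This expression is at most $10e^{-10x}$.
By the Cauchy--Schwarz inequality, its integral over $[0,X]$ is at least $(1-e^{-10X})^2/[J_{\max}(1+5z/8)]$.
We may therefore take
\begin{equation}\label{eq:kappaval}
\kappa=\frac{J_{\max}(1+5z/8)}{(1-e^{-10X})^2}.
\end{equation}

Consider LISA first.
By Eq.~(\ref{eq:tau}), $z\propto\nu^{3/4}M^{5/4}\tau^{3/4}$.
If $X>\ln2$, then $\tau\le\frac{256}{255}\To$ and $z\le8.46\,(4\nu)^{3/4}$.
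If $0.3<X\le\ln2$, then $\tau<4.4$~yr and $z\le9.06\,(4\nu)^{3/4}$.
In each case we insert this bound on $z$ and the smallest value of $X$.
The right side of Eq.~(\ref{eq:master}) becomes a positive combination of powers of $\nu$.
It is convex in $\ln\nu$, so its maximum lies at an endpoint:
\begin{center}
\begin{tabular}{cccc}
\hline
Case&$\nu$&$\kappa\le$&$\epsilon^2\le$\\ \hline
$X>\ln2$&$10/121$&3.50&$9.88\times10^{-3}$\\
$X>\ln2$&$1/4$&6.65&$7.85\times10^{-3}$\\
$X\le\ln2$&$10/121$&4.06&$7.49\times10^{-3}$\\
$X\le\ln2$&$1/4$&7.79&$1.58\times10^{-3}$\\ \hline
\end{tabular}
\end{center}

For Taiji, $z$ is smaller by a factor $25/36$.
The bounds $Z$ on $z$ used above always exceed $3.6$, and $1.181(1+\frac58\cdot\frac{25}{36}Z)\le1.055(1+\frac58Z)$ for $Z\ge1$.
The same values of $\kappa$ therefore apply.
For the network, $w$ is a convex combination of the two single-detector weights, so they apply again.
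Finally, Eq.~(\ref{eq:F}) gives $F>0.995$.
\end{proof}

For a specific time-dependent response, Eq.~(\ref{eq:master}) still holds, with $\kappa$ defined by Eq.~(\ref{eq:kappa}) for that response.
We have evaluated $\kappa$ only for the curve~(\ref{eq:Sn}).
The segmented model needs no such assumption.

\subsection{Accuracy of different PN models}
Table~\ref{tab:results} collects the guarantees and compares them with the ranges found for truncated models in Ref.~\cite{Mangiagli}.
That study used a more complete reference, with precession and higher harmonics.
The comparison thus concerns the order of the phase needed to reach the same match threshold.
The E0PN row also supplies a modified 0PN model of the kind proposed in Ref.~\cite{Wu}.

\begin{table*}[t]
\caption{Guarantees for every source in $\mathcal D$. Both requirements in Eq.~(\ref{eq:req}) hold for $\rho\le\rho_{\max}$. The last column gives the range in which the truncated model of the same order reached $F=0.994$ in the simulations of Ref.~\cite{Mangiagli}.}\label{tab:results}
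\begin{ruledtabular}
\begin{tabular}{lcccccc}
Model&Range of $\tau$&Detector&$\epsilon\le$&$F>$&$\rho_{\max}$&Truncated model\\ \hline
E0PN&$\ge50$ yr&any&0.07&0.997&14&$\tau\gtrsim150$ yr\\
E1PN&$\ge7$ yr&any&0.075&0.997&13&$\tau\gtrsim100$ yr\\
E1.5PN&$\ge4.4$ yr&any&$3.43\times10^{-3}$&0.99999&290&$\tau\gtrsim5$ yr\\
E1.5PN&all&Eq.~(\ref{eq:Sn})&0.0995&0.995&10&3PN required\\
Segmented E1.5PN&all&any&$3.43\times10^{-3}$&0.99999&290&3PN required
\end{tabular}
\end{ruledtabular}
\end{table*}

The bounds are uniform in $\mathcal D$, so they give population fractions without a mass or spin model.
Take any population in $\mathcal D$ with the Euclidean SNR distribution $p(\rho)\propto\rho^{-4}$ above a threshold $\rho_{\rm thr}$~\cite{Schutz}, the law also adopted in Ref.~\cite{Wu}.
The fraction meeting both requirements is at least
\begin{equation}
1-(\rho_{\rm thr}/\rho_{\max})^3 .
\end{equation}
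For $\rho_{\rm thr}=1$, E1.5PN reaches at least 99.9\%.
At that threshold, Ref.~\cite{Wu} reports for LISA that 90.6\% of sources satisfy $\langle\delta h|\delta h\rangle<1$ with the truncated 1.5PN model.
Their best truncated model, 3.5PN with spin-orbit terms, reaches 96.1\%.
At the more realistic threshold $\rho_{\rm thr}=8$, many merging sources have $\rho>10$ and the segmented model should be used.
It reaches at least 99.997\%.

Lemma~\ref{lem:lower} shows that both the economization and the 1.5PN term matter.
Consider a nonspinning binary with $m_1=m_2=30\,\Msun$ and $\tau=4.4$~yr, for which $X=0.2997$ and $v\le0.0342$.

First truncate the phase at 1.5PN, and let $g$ be the omitted part.
Time and phase shifts correspond to the exponents $\{0,3\}$, for which
\begin{equation}
\mathcal Lg=N\big(4\varphi_4/v-9\varphi_5-2vB_{1/2}-2v^2\varphi_7\big)\ge346
\end{equation}
by Eq.~(\ref{eq:small}).
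The product in Eq.~(\ref{eq:lower}) exceeds $5.5\times10^{-3}$.
The maximum phase error is therefore at least $1.9$~rad for every $t_c$ and $\phi_c$.

Next take any phase of the 1PN form.
Equations~(\ref{eq:L4}) and~(\ref{eq:small}) give $|\mathcal L_4\Psi|\ge1440N/v^2\ge1.15\times10^5$, and the product in Eq.~(\ref{eq:lower}) exceeds $1.92\times10^{-6}$.
The maximum error is at least $0.22$~rad, whatever the coefficients.

For the same source, Eqs.~(\ref{eq:sup}) and~(\ref{eq:Lam5}) bound the error of E1.5PN by $1.2\times10^{-3}$~rad.
This is more than 1500 times smaller than the error of the truncated phase with the same number of terms.
We stress that the two lower bounds concern the maximum phase error, and are not bounds on the fitting factor.

\subsection{Parameter estimation}
Reference~\cite{Wu} found no significant difference between the posteriors of several PN models for selected injections.
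For the economized models, Sec.~\ref{sec:stat} gives a statement about the whole population.

Take any prior supported in $\mathcal D$ whose SNR distribution is the one above.
Then $\mathbb E[\rho^2]=3\rho_{\rm thr}^2$.
For segmented E1.5PN and $\rho_{\rm thr}=8$, Eqs.~(\ref{eq:K}) and~(\ref{eq:KL}) give
\begin{equation}
\mathbb E\big[D_{\rm KL}(p_e\|p_m)\big]\le1.13\times10^{-3}.
\end{equation}
Averaged over this population and the noise, a nominal 90\% credible region contains the true parameters with probability between 87.6\% and 92.4\%.
This applies to the physical masses, spins and coalescence time, because the model is labeled by them through Eq.~(\ref{eq:interp}).
The coefficients $c_a$ themselves should not be converted to masses and spins with the truncated PN formulas.

\subsection{Eccentricity and spin-precession}
Our theorems concern the dominant harmonic of circular, nonprecessing binaries in the stationary phase approximation, with Eq.~(\ref{eq:Psi}) as the reference.
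Lemma~\ref{lem:upper} holds for any smooth phase.
Terms beyond 3.5PN and secular eccentricity corrections can therefore be included by recomputing $\Lambda_n$, although the constants in Table~\ref{tab:results} would change.
Eccentricity and precession also create additional harmonics and amplitude modulations.
A change of the phase alone cannot represent these, and we make no claim about them.

\section{Conclusion}\label{sec:concl}
We have constructed economized PN models for SBBHs in space-based detectors and bounded their errors analytically.
The models keep the functional form of a low-order PN phase, and take their coefficients from the 3.5PN phase at three to five frequencies per segment.

Earlier simulations found that low-order models serve about 90\% of the sources and that the merging ones need up to 3PN.
We have proved that the 1.5PN form reaches a match above $0.995$ for every source in $\mathcal D$ with the LISA and Taiji sensitivity curves.
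With at most six segments, it is indistinguishable from the reference up to an SNR of 290 for any noise curve and response.
The 1PN and 0PN forms suffice beyond 7 and 50 years from merger.

The higher PN terms are still needed to relate the coefficients to the source parameters.
What the bounds show is that they need not be evaluated at each frequency sample, and that three intrinsic phase coefficients span an effectual family for all these sources.
We have not measured the resulting saving in run time.
Such a measurement, and an extension to the separate harmonics of eccentric and precessing signals, are natural next steps.

\end{document}
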